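# Tight bounds for edge estimation with bipartite independent set queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $O(\varepsilon^{-2}\log n\log(1/\delta))$ bipartite independent set queries suffice to estimate the number of edges of an $n$-vertex graph within a factor $1\pm\varepsilon$ with probability $1-\delta$. We prove a matching lower bound whenever $\varepsilon^{-2}\ln(1/\delta)\le 2^{\sqrt{\log n}}$. For $k$-uniform hypergraphs with a colourful independence oracle, we show that the correct exponent of $\log n$ is $k-1$.

## 1. Introduction

Let $G$ be an unknown graph on $[n]$ with $m$ edges. A *bipartite independent set (BIS) query* names disjoint vertex sets $S,T$ and learns whether some edge joins them. For a $k$-uniform hypergraph, a *colourful query* names $k$ disjoint sets and learns whether some edge has one vertex in each. The case $k=2$ is a BIS query.

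Throughout, $0<\varepsilon\le 1/2$, $0<\delta\le 1/3$, $\log=\log_2$, $\log^+=\max(\log,0)$, and
$$K=\varepsilon^{-2}\ln(1/\delta).$$
Let $q_k(n,\varepsilon,\delta)$ be the least worst-case number of queries with which a randomized adaptive algorithm can output a value in $(1\pm\varepsilon)m$ with probability at least $1-\delta$.

### Previous results

| Source | BIS queries | Failure probability |
|---|---|---|
| Beame, Har-Peled, Natarajan Ramamoorthy, Rashtchian, Sinha [1] | $O(\varepsilon^{-4}\log^{14}n)$ | $1/\mathrm{poly}(n)$ |
| Dell, Lapinskas, Meeks [2] | $O(\varepsilon^{-2}\log^{16}n)$ | $1/\mathrm{poly}(n)$ |
| Bhattacharya, Bishnu, Ghosh, Mishra [3] | $O(\varepsilon^{-2}\log^{11}n)$ | $1/\mathrm{poly}(n)$ |
| Addanki, McGregor, Musco [4] (non-adaptive) | $O(\varepsilon^{-5}\log^5 n\,(\log\log n)^6)$ | $2/5$ |

For fixed $k$, the best upper bound was $O(\varepsilon^{-2}\log^{3k+5}n)$, with high probability [3]. The best lower bound was $\Omega((\log n/\log\log n)^{k-3})$ [5], which is vacuous for $k\le3$. An October 2026 paper [6] lists the bounds of [3, 4, 5] as current. For graphs, the only lower bounds we know of are inherited from general subset queries [8, 9], and they grow like $\log\log n$.

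### New results

**Theorem 1.** $q_2(n,\varepsilon,\delta)=O(K\log n)$.

**Theorem 2.** There is a constant $c>0$ such that, for $K\le n^c$,
$$q_2(n,\varepsilon,\delta)=\Omega\Big(K\min\Big\{\log n,\ \frac{\log^2 n}{\log^2K}\Big\}\Big).$$

Hence, for large $n$ and $K\le 2^{\sqrt{\log n}}$,
$$q_2(n,\varepsilon,\delta)=\Theta\big(\varepsilon^{-2}\log n\,\log(1/\delta)\big).$$
In this range, the bound $O(\varepsilon^{-4}\log^{14}n)$ in the main theorem of [1] becomes $\Theta(\varepsilon^{-2}\log^2n)$. For constant failure probability the answer is $\Theta(\varepsilon^{-2}\log n)$.

**Theorem 3.** Fix $k\ge3$. Then $q_k(n,\varepsilon,\delta)=O(K\log^{k-1}n\,\log\log n)$. There is also $c=c(k)>0$ such that, for $K\le n^c$,
$$q_k(n,\varepsilon,\delta)=\Omega\Big(K\Big(\frac{\log n}{\log(K\log n)}\Big)^{k-1}\Big).$$

Our algorithms are adaptive, and we count only queries. We do not determine $q_2$ when $\log K\gg\sqrt{\log n}$. We do not treat the weaker independent set oracle of [1], whose complexity is known up to $\mathrm{poly}(\log n,1/\varepsilon)$ factors [7].

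**Ideas used from earlier work.** Testing the size of a set by subsampling goes back to Stockmeyer [8]. Sampling the two sides at rates with product about $1/m$ is from [1]. Sampling vertices in proportion to degree, with neighbourhood sizes as a proxy, is from [4]. Estimating a sum by a randomly rescaled maximum is in the spirit of precision sampling [10]. Hiding complete partite subgraphs of random shape in a random background follows [5].

## 2. An estimator with constant expected cost

Suppose we know a number $M\ge m\ge1$. We give a nearly unbiased estimator of $m$ that uses $O(1)$ queries in expectation. When $M=O(m)$, its relative variance is $O(\log n)$.

The estimator counts vertices that pass a sequence of random tests. The probability of passing depends only on the ratio of the degree to a scale $D$. Averaging over $D$ then makes the expected count proportional to the degree, so no degree ever has to be estimated.

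Let $n\ge16$, $h=\lceil9\log n\rceil$ and $\Lambda=5\ln n$. We use a complete binary tree whose root has depth $0$ and whose leaves have depth $h$.

**Probe$(M)$.** All random choices are independent.

1. Choose a uniformly random bipartition $(U,V)$ of the vertices. Choose $D\in[n^{-2},n^3]$ with density $1/(\Lambda D)$.
2. For each $u\in U$ and each leaf $w$, create the *token* $(u,w)$ with probability $p=D/(M2^h)$. For a node $z$, let $S_z$ be the set of vertices with a token at a leaf in the subtree of $z$.
3. For each node $z$ of depth $j\ge1$, form $T_z\subseteq V$ by including each vertex with probability $1-e^{-j/D}$. Say that $u$ *passes* $z$ if $u$ has a neighbour in $T_z$.
4. The root is *live*. For each child $z$ of a live node, query $(S_z,T_z)$, and declare $z$ live if there is an edge.
5. Call a token $(u,w)$ *good* if $u$ passes all $h$ non-root nodes on the path to $w$. Check each token at a live leaf using $h$ queries, and return the number $Z$ of good tokens.

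The leaf of a good token is always live, so $Z$ counts all good tokens.

Let $d_u$ be the number of neighbours of $u\in U$ in $V$. Then $\sum_ud_u\le m$ and $\mathbb E\sum_u d_u=m/2$. Given $U$ and $D$, vertex $u$ passes a node of depth $j$ with probability
$$1-e^{-jd_u/D}\le\min(1,jd_u/D).$$
Define
$$\phi(x)=\prod_{j=1}^h(1-e^{-jx}),\qquad \kappa=\int_0^\infty\phi(1/t)\,dt .$$
We have $\phi(x)\le\min(1,2x^2)$. For $x\ge1$ we have $\phi(x)\ge1-\sum_{j\ge1}e^{-j}>0.4$. So $\kappa$ is a known number in $[0.4,3]$.

**Lemma 4.** If $M\ge m\ge 1$, then:

- (a) $(1-8/n^2)\dfrac{\kappa m}{2M\Lambda}\le\mathbb EZ\le\dfrac{\kappa m}{2M\Lambda}$.
- (b) Given that a specified token exists and is good, the expected number of other good tokens is at most $3m/M$. Hence $\mathbb EZ^2\le4\,\mathbb EZ$.
- (c) The expected number of queries is $O(1)$.

*Proof.* (a) Given $U$ and $D$, vertex $u\in U$ has $(D/M)\phi(d_u/D)$ good tokens in expectation. Averaging over $D$ gives
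$$\frac1{M\Lambda}\int_{n^{-2}}^{n^3}\phi(d_u/D)\,dD .$$
This is $0$ if $d_u=0$. Otherwise the integral over $(0,\infty)$ equals $\kappa d_u$. The omitted ranges contribute at most $n^{-2}+2d_u^2/n^3\le 8\kappa d_u/n^2$. Sum over $u$ and average over $U$.

(b) Fix $U$ and $D$, and condition on $(u,w)$ existing and being good. There are $2^{h-j}$ leaves $w'$ whose path first differs from that of $w$ at a node $y$ of depth $j$. For $(u',w')$ to be good, it must exist and $u'$ must pass $y$. These two events are independent of each other and of the conditioning. Including the other tokens at $w$, the expected number of other good tokens is at most
$$np+\sum_{j=1}^h2^{h-j}p\sum_{u'}\frac{jd_{u'}}D\le\frac1M+\frac mM\sum_{j\ge1}j2^{-j}\le\frac{3m}M .$$
Thus $\mathbb E[Z(Z-1)]\le3\,\mathbb EZ$.

(c) Fix $U$ and $D$. Charge each live node $z$ of depth $t\ge1$ to a token $(u,w)$ in its subtree such that $u$ passes $z$. Let $j<t$ be the greatest depth of a non-root ancestor $y$ of $z$ that $u$ does not pass. Put $j=0$ if there is none.

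If $j\ge1$, then, since $y$ is live, some $u'\ne u$ in $S_y$ passes $y$. This event depends only on $T_y$ and on the tokens of vertices other than $u$. Its probability is at most
$$2^{h-j}p\sum_{u'}jd_{u'}/D\le j2^{-j}=:\beta_j .$$
Put $\beta_0=1$. By independence, the expected number of live nodes of depth $t$, given $U$ and $D$, is at most
$$\sum_u\frac DM\sum_{j=0}^{t-1}\beta_j\prod_{i=j+1}^t\min(1,id_u/D).$$

The terms with $j=t-1$ total at most $t\beta_{t-1}$. For $j\le t-2$, the product is at most $\min(1,a^2/D^2)$ with $a=(j+2)d_u$. Also $\int_0^\infty\min(1,a^2/D^2)\,dD=2a$. After averaging over $D$, the expected number of live nodes of depth $t$ is therefore at most
$$t\beta_{t-1}+\frac2\Lambda\sum_{j\ge0}(j+2)\beta_j=t\beta_{t-1}+\frac{24}\Lambda .$$
The sum over $t\le h$ is $O(1)$, which bounds the cost of step 4.

The expected number of tokens that share a leaf with another token is at most $2^h(np)^2\le1/n$. So step 5 has expected cost at most $h(h\beta_{h-1}+24/\Lambda+1/n)=O(1)$. ∎

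## 3. A constant-factor estimate

A *test with gap* $\Gamma$ for an unknown integer $f\ge0$ is a randomized procedure that takes a threshold $D>0$. It accepts with probability at least $0.6$ if $f\ge D$, and at most $0.4$ if $f\le D/\Gamma$. The gap will always be a constant power of two. A majority of $O(\log(1/\eta))$ calls reduces the error to $\eta$.

For a bipartition $(U,V)$ and $S\subseteq U$, let $f(S)$ be the number of vertices of $V$ with a neighbour in $S$. Then
$$\max_{u\in S}d_u\le f(S)\le\sum_{u\in S}d_u. \tag{1}$$
One query tests $f(S)$ with gap $2$. Include each vertex of $V$ in $T$ with probability $1-e^{-1/D}$, and query $(S,T)$. The answer is positive with probability $1-e^{-f(S)/D}$.

**Binary search.** Suppose $f\le2^{O(r)}$. Binary search with amplified tests finds $j$ such that $2^j$ is accepted and $2^{j+1}$ is rejected, or finds that $1$ is rejected. Output $\hat f=\max(1,2^j/\Gamma)$ in the first case and $\hat f=0$ in the second. With $O(\log r\cdot\log(r/\eta))$ tests, we obtain with probability $1-\eta$ a value satisfying
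$$f/(2\Gamma)\le\hat f\le f,\qquad \hat f\in\{0,1,2,4,\dots\}. \tag{2}$$

The maximum of many numbers can be estimated with only $O(1)$ tests per number.

**Lemma 5.** Fix $\eta>0$. Suppose the integers $f_1,\dots,f_r\in[0,2^{O(r)}]$ have tests with gap $\Gamma$. With $O(r)$ tests one can estimate $\max_i f_i$ within a factor $2\Gamma^2$, with probability $1-\eta$.

*Proof.* Imagine that binary-search estimates $\hat f_i$, each with error probability $\eta/(3r)$, are drawn in advance. Looking at one costs $O(\log^2r)$ tests. Condition on all of them satisfying (2).

Look at $\lceil\sqrt r\rceil$ independent uniformly random indices, and let $b$ be the largest estimate seen. Call $i$ *small* if $\hat f_i\le b$. By symmetry, the expected number of indices that are not small is at most $\sqrt r$. Put $D=\max(1,2\Gamma^2b)$. Every small index has $f_i\le D/\Gamma$.

Screen each index by repeating its test at threshold $D$, amplified to a small constant error $\beta\le1/16$, for up to $\lceil\log r\rceil$ rounds. Discard the index after any round at which at least half of its answers so far are rejections. Then:

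- A small index survives $j$ rounds with probability at most $(2\sqrt\beta)^j\le2^{-j}$.
- An index with $f_i\ge D$ is discarded with probability at most $\sum_{j\ge1}(2\sqrt\beta)^j\le\eta/3$.

Look at the estimates of the survivors, and output the largest estimate seen at any stage. The expected number of tests is $O(r+\sqrt r\log^2r)=O(r)$. By Markov's inequality, a cutoff at $O(r)$ tests adds at most $\eta/3$ to the error.

The output is at most $\max f_i$. If $\max f_i\ge D$ and a maximizing index survives, the output is at least $\max f_i/(2\Gamma)$. If $0<\max f_i<D$, then $D=2\Gamma^2b$, so the output is at least $b>\max f_i/(2\Gamma^2)$. ∎

**Lemma 6.** Let $d_u$, $u\in U$, be non-negative integers with sum $m'\le2^r$. Let $f$ satisfy (1), and suppose every $f(S)$ has a test with gap $\Gamma$. For any fixed $\eta>0$, $O(r)$ tests suffice to estimate $m'$ within a constant factor with probability $1-\eta$.

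*Proof.* Let $S_0=U$, and obtain $S_{i+1}$ by keeping each element of $S_i$ independently with probability $1/2$. Put $W=\max_{0\le i\le r}2^if(S_i)$. By Lemma 5, it suffices to show that $W$ is likely to be within a factor $\lambda$ of $m'$, for a large constant $\lambda$. Assume $m'>0$.

The sequence $2^i\sum_{u\in S_i}d_u$ is a non-negative martingale with mean $m'$. By (1) and Doob's maximal inequality, $\Pr[W>\lambda m']\le1/\lambda$.

Put $a=m'/\lambda$. If some $d_u\ge a$, then $W\ge a$. Otherwise, for each $u$ with $d_u\ge1$, let $i(u)=\lceil\log(a/d_u)\rceil\le r$. The events $u\in S_{i(u)}$ are independent. Each has probability at least $d_u/(2a)$ and implies $W\ge a$. Hence $\Pr[W<a]\le e^{-\lambda/2}$. ∎

For a random bipartition, $m'=\sum_u d_u$ lies in $[0,m]$ and has mean $m/2$. So $m'\ge m/4$ with probability at least $1/3$. Apply Lemma 6, with small $\eta$, to ten independent bipartitions and take the largest result. This estimates $m$ within a constant factor with probability $0.9$. Taking a median of repetitions and rescaling gives the following.

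**Corollary 7.** With $O(\log n\log(1/\delta))$ queries one can find $M$ such that $m\le M\le O(m)$ with probability $1-\delta/2$.

**Proof of Theorem 1.** If $n<16$ or $\varepsilon<1/n$, query every pair of vertices. Otherwise find $M$ by Corollary 7, and output $0$ if $M=0$.

Suppose $1\le m\le M\le O(m)$. By Lemma 4, the estimator $2M\Lambda Z/\kappa$ has relative bias at most $8/n^2\le\varepsilon/2$. Its relative variance is at most $4/\mathbb EZ=O(\log n)$.

Average a batch of $O(\varepsilon^{-2}\log n)$ independent probes. By Chebyshev's inequality, the average lies in $(1\pm\varepsilon)m$ with probability at least $7/8$. By Lemma 4(c) and Markov's inequality, cutting the batch off after $O(\varepsilon^{-2}\log n)$ queries leaves success probability at least $3/4$. Output the median of $O(\log(1/\delta))$ batches. ∎

## 4. Lower bounds

Sections 4.1–4.3 apply to every fixed $k\ge2$, and constants may depend on $k$. The hard input is a random background together with many complete $k$-partite pieces of random shapes. The algorithm must estimate the density of these pieces. For graphs, most of its information comes from finding two edges of the same piece, and we show that this costs $\Omega(\log n)$ queries per piece.

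### 4.1 The hard distribution

Assume $K\le n^c$, with $c$ sufficiently small. Since $K>4$, this forces $n$ to be large. Let $N=2^{L+1}$ be the largest power of two with $kN\le n$.

Our inputs have $k$ parts of size $N$, and any other vertices are isolated. An input is thus a set $G\subseteq[N]^k$ of *cells*. A colourful query is an OR of $k!$ *box queries*, each asking whether $G$ meets a box $S_1\times\dots\times S_k$.

Suppose a correct algorithm makes at most $q$ queries, and put $Q=\max(k!\,q,\lceil K\rceil)$. We prove the claimed lower bounds for $Q$. For small $c$ these bounds exceed $\lceil K\rceil$, so they also hold for $k!\,q$. We may assume $Q\le KL^{k-1}$, as otherwise we are done.

Let $\mu$ be the power of two in $[QL,2QL)$, and put $\rho=\mu/N$. For small $c$ we have $\rho\le\varepsilon/200$. Note that $1/\rho$ is an integer and $\log\mu=O(\log(KL))$.

A *shape* is a tuple $(a_1,\dots,a_k)\in\{1/2,1/4,\dots\}^k$ with product $1/N$. There are $\binom L{k-1}$ shapes. To draw a random *tile* $H=A_1\times\dots\times A_k$, choose a uniform shape and then independent uniform sets $A_t\subseteq[N]$ of sizes $a_tN$. Call this distribution $\nu$.

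Every tile has $\tau=N^{k-1}$ cells. For each shape, a given cell lies in $H$ with probability $1/N$. Let $\nu_e$ be $\nu$ conditioned on $e\in H$. Under $\nu_e$ the shape is still uniform, and
$$\mu\,\nu(H)=\rho\,\nu_e(H)\qquad\text{for }H\ni e. \tag{3}$$

For a parameter $\theta\in[1,8]$, take independent variables
$$Y_e\sim\mathrm{Poisson}(\rho)\ \text{ for each cell }e,\qquad Y_H\sim\mathrm{Poisson}(\theta\mu\nu(H))\ \text{ for each tile }H.$$
Let $G$ be the union of the cells and tiles whose variables are positive.

**Lemma 8.** With probability at least $1-\delta/10$, we have $\big||G|-(1+\theta)\mu\tau\big|\le\varepsilon\mu\tau$.

*Proof.* Equivalently, $G$ is a union of independent pieces: $\mathrm{Poisson}(\mu\tau)$ uniform cells and $\mathrm{Poisson}(\theta\mu)$ random tiles. Let $\Sigma$ be their total size. By Poisson tail bounds, $\Sigma$ is within $\varepsilon\mu\tau/2$ of $(1+\theta)\mu\tau$, except with probability $4e^{-\Omega(\varepsilon^2\mu)}$.

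Condition on two such counts. Then $|G|\le\Sigma\le10\mu\tau$, and
$$\mathbb E|G|\ge N^k(1-e^{-\Sigma/N^k})\ge\Sigma-50\rho\mu\tau\ge\Sigma-\varepsilon\mu\tau/4 .$$
Changing one piece changes $|G|$ by at most its size, and the squared sizes sum to at most $10\mu\tau^2$. By McDiarmid's inequality, $|G|\ge\Sigma-\varepsilon\mu\tau/2$ except with probability $e^{-\varepsilon^2\mu/80}$. Finally, $\varepsilon^2\mu\ge L\ln(1/\delta)$ and $L$ is large. ∎

Put $\gamma=7\varepsilon$, $\theta_0=1+\gamma$ and $\theta_\pm=\theta_0\pm\gamma$. Since $(1+\varepsilon)(2+\varepsilon)<(1-\varepsilon)(2+13\varepsilon)$, Lemma 8 shows that the algorithm distinguishes $\theta_-$ from $\theta_+$ with error at most $1.1\delta$ in each case. Fixing its coins gives a deterministic tree of box queries, of depth at most $Q$, whose two error probabilities sum to at most $2.2\delta$.

### 4.2 Simulating the tree by reading cells

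We simulate the tree by a deterministic *reader*, which inspects one cell at a time and never inspects a cell twice. It handles a query box $R$ as follows.

- If $|R|>N$, it answers "yes" without reading.
- Otherwise it reads *blocks* until it knows the answer, that is, until some cell of $R$ read so far is an edge or all of $R$ has been read. A block consists of the first $1/\rho$ unread cells of $R$ in lexicographic order, or all of them if fewer remain.

The reader gives up if it needs more than $10Q$ blocks in total.

The tree contains fewer than $2^Q$ boxes. So the probability that one of them has more than $N$ cells and no edge is at most $2^Qe^{-\mu}\le e^{-2Q}$.

The variables $Y_e$ of unread cells are independent of the past. Thus each block is full-sized and edge-free with conditional probability at most $1/e$. Any other block is the last one for its query. Giving up therefore requires $9Q$ full-sized edge-free blocks among the first $10Q$, which has probability at most $2^{10Q}e^{-9Q}\le e^{-2Q}$.

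Since $2e^{-2Q}\le2\delta^8\le\delta/10$, the reader's two error probabilities sum to at most $2.4\delta$.

Let $X=X(G)$ be the ordered list of cells read, and let $\mathcal X$ be the set of its possible values. We use three properties.

- **(R1)** Every $x\in\mathcal X$ has $\rho|x|\le10Q$.
- **(R2)** Every $x\in\mathcal X$ is covered by at most $Q$ boxes, each with at most $N$ cells.
- **(R3)** $|\mathcal X|\le2^Q\binom{11Q}Q\le2^{12Q}$.

Property (R3) holds because the query answers and the number of blocks used for each query determine the list.

### 4.3 An information inequality

For $x\in\mathcal X$ and $e\in x$, define
$$r_x(e)=\Pr_{H\sim\nu_e}\big[H\cap x=\{e\}\big],$$
$$s_x(e)=\Pr_{H\sim\nu_e}\big[e\text{ is the first cell of }x\text{ in }H,\text{ and }|H\cap x|\ge2\big].$$
For the rest of Section 4, $\mathbb E$ denotes expectation under $\theta_0$.

**Lemma 9.** $\displaystyle \mathbb E\sum_{e\in X}Y_e\big(s_X(e)+r_X(e)^2\big)=\Omega(K)$.

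*Proof.* **Step 1: comparing the two hypotheses.** For a fixed list $x$, let $O_x$ be the vector consisting of

- $Y_H$, for each tile with $|H\cap x|\ge2$;
- $Z_{x,e}=Y_e+\sum_{H:\,H\cap x=\{e\}}Y_H$, for each $e\in x$.

These are independent Poisson variables. By (3), $Z_{x,e}$ has mean $\rho(1+\theta r_x(e))$.

The vector $O_x$ determines which cells of $x$ are edges. It therefore determines whether $X=x$ and, if so, the reader's output. Let $P_\theta$ be the law of $(X,O_X)$. Then $P_\theta(x,o)$ equals $\Pr_\theta[O_x=o]$ times an indicator that does not depend on $\theta$.

A coordinate of $O_x$ with mean $\lambda$ under $\theta_0$ has mean $(1\pm t)\lambda$ under $\theta_\pm$. For $Y_H$ we have $t=\gamma/\theta_0\le\gamma$. For $Z_{x,e}$ we have
$$t=\frac{\gamma r_x(e)}{1+\theta_0r_x(e)}\le\gamma r_x(e).$$
In both cases $t\le\gamma/\theta_0\le7/9$, so $\sqrt{1-t^2}\ge e^{-t^2}$.

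The Poisson mass functions $\pi_\lambda$ satisfy
$$\sqrt{\pi_{(1+t)\lambda}(j)\,\pi_{(1-t)\lambda}(j)}=\pi_\lambda(j)\,(1-t^2)^{j/2}.$$
Multiply over coordinates, sum over $(x,o)$, and apply Jensen's inequality. This gives
$$B:=\sum_{x,o}\sqrt{P_{\theta_+}(x,o)P_{\theta_-}(x,o)}\ \ge\ \mathbb Ee^{-\gamma^2\Phi}\ \ge\ e^{-\gamma^2\mathbb E\Phi},$$
where
$$\Phi=\sum_{H:\,|H\cap X|\ge2}Y_H+\sum_{e\in X}Z_{X,e}\,r_X(e)^2 .$$

The total variation distance between $P_{\theta_+}$ and $P_{\theta_-}$ is at least $1-2.4\delta$. By Cauchy–Schwarz, it is at most $\sqrt{1-B^2}$. Hence $B^2\le\min(4.8\delta,0.96)$, and so $\mathbb E\Phi=\Omega(K)$.

**Step 2: replacing a tile by its first cell.** For $e\in H$, define
$$F_{H,e}(x)=\mathbf 1\big[e\text{ is the first cell of }x\text{ in }H,\ |H\cap x|\ge2\big]+\mathbf 1\big[H\cap x=\{e\}\big]\,r_x(e)^2 .$$
For any $G$, the inputs $G\cup H$ and $G\cup\{e\}$ differ only on $H\setminus\{e\}$. The reader's two runs therefore agree up to and including the first time a cell of $H\setminus\{e\}$ is selected. If there is no such time, they agree entirely. In either case,
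$$F_{H,e}(X(G\cup H))=F_{H,e}(X(G\cup\{e\})).$$

For $Y\sim\mathrm{Poisson}(\lambda)$ we have the standard identity $\mathbb E[Yg(Y)]=\lambda\,\mathbb Eg(Y+1)$. Apply it to $Y_H$ and to $Y_e$, and use (3):
$$\mathbb E[Y_HF_{H,e}(X)]=\theta_0\rho\,\nu_e(H)\,\mathbb EF_{H,e}(X(G\cup\{e\}))=\theta_0\,\nu_e(H)\,\mathbb E[Y_eF_{H,e}(X)].$$
Summing over all pairs $e\in H$ yields
$$\mathbb E\Phi=\mathbb E\sum_{e\in X}Y_e\big(r_X(e)^2+\theta_0s_X(e)+\theta_0r_X(e)^3\big).$$
Since $\theta_0\le4.5$ and $r_X(e)\le1$, the lemma follows. ∎

We also need a fact about a uniformly random set $A\subseteq[N]$ of size $aN$. If $v\in T\subseteq[N]$ and $v'\ne v$, then
$$\Pr[A\cap T=\{v\}\mid v\in A]\le\frac1{a|T|},\qquad\Pr[v'\in A\mid v\in A]\le a. \tag{4}$$
The first bound holds because the $|T|$ events $A\cap T=\{w\}$, $w\in T$, are disjoint and equally likely. The second probability equals $(aN-1)/(N-1)$.

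### 4.4 Proof of Theorem 2

Let $k=2$. There are $L$ shapes $(a,b)$, all with $ab=1/N$.

Fix $x\in\mathcal X$ and $e=(u,v)\in x$. Let $n_u$ and $n_v$ be the numbers of cells of $x$ in row $u$ and in column $v$. Suppose that, in reading order, $e$ is the $i$-th cell of its row and the $j$-th cell of its column. Define
$$\omega_x(e)=\sqrt{\frac{n_u}i}+\sqrt{\frac{n_v}j}+\frac1\mu\sqrt{\frac N{n_un_v}}\ \ge\ 2 .$$

**Bounding $r$ and $s$ by $\omega$.** For $\alpha,\beta>0$,
$$\sum_{b\in2^{\mathbb Z}}\min(1,\alpha/b,b/\beta)\le5+\log^+(\alpha/\beta). \tag{5}$$
Indeed, the ranges $b\ge\alpha$ and $b\le\beta$ each contribute at most $2$, and at most $1+\log^+(\alpha/\beta)$ terms remain.

Write $\omega=\omega_x(e)$. A tile meeting $x$ only in $e$ must avoid the other cells of $x$ in row $u$ and column $v$. By (4) and (5),
$$r_x(e)\le\frac1L\sum_b\min\Big(1,\frac1{n_ub},\frac{Nb}{n_v}\Big)\le\frac{5+\log^+(N/(n_un_v))}L\le\frac{5+2\log\mu+2\log\omega}L .$$
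As also $r_x(e)\le1$, it follows that
$$r_x(e)^2\le 2\Big(\frac{5+2\log\mu}L\Big)^2+\frac{4\log\omega}L .$$

To bound $s_x(e)$, consider where a second cell of $H\cap x$ lies.

- *In row $u$.* The tile must avoid the $i-1$ earlier cells of that row and contain a later one. By (4) and (5), this has probability at most
$$\frac1L\sum_b\min\Big(1,\frac1{ib},n_ub\Big)\le\frac{5+\log(n_u/i)}L\le\frac{5+2\log\omega}L .$$
- *In column $v$.* The same bound holds by symmetry.
- *Elsewhere.* By (4) and (R1), this has probability at most $|x|/N\le10Q/\mu\le10/L$.

Since $\omega\ge2$, these bounds give
$$s_x(e)+r_x(e)^2=O\Big(\frac1L+\frac{\log^2\mu}{L^2}\Big)\cdot\ln\omega_x(e). \tag{6}$$

**Bounding the total weight.** Since $\sum_{i\le t}\sqrt{t/i}\le2t$, each of the first two terms of $\omega_x$ sums over $x$ to at most $2|x|$. For a box $R=S\times T$ from (R2), Cauchy–Schwarz gives
$$\sum_{(u,v)\in x\cap R}\frac1{\sqrt{n_un_v}}\le\Big(\sum_{x\cap R}\frac1{n_u}\Big)^{1/2}\Big(\sum_{x\cap R}\frac1{n_v}\Big)^{1/2}\le\sqrt{|S||T|}\le\sqrt N .$$
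So the third term sums to at most $QN/\mu=Q/\rho$. With (R1), we obtain $\rho\sum_{e\in x}\omega_x(e)\le41Q$.

For each *fixed* $x$, it follows that
$$\mathbb E\prod_{e\in x}\omega_x(e)^{Y_e}=\exp\Big(\rho\sum_{e\in x}(\omega_x(e)-1)\Big)\le e^{41Q}.$$
The list $X$ is chosen adaptively, but it has few possible values. By Jensen's inequality and (R3),
$$\mathbb E\sum_{e\in X}Y_e\ln\omega_X(e)\le\ln\sum_{x\in\mathcal X}\mathbb E\prod_{e\in x}\omega_x(e)^{Y_e}\le50Q. \tag{7}$$

Lemma 9, (6) and (7) give $K=O\big(Q(1/L+\log^2\mu/L^2)\big)$. Finally, $\log^2\mu=O(\log^2K+L)$ and $L=\Theta(\log n)$. Theorem 2 follows. ∎

### 4.5 The lower bound in Theorem 3

Put $p_x(e)=r_x(e)+s_x(e)$. This is the probability that a random tile through $e$ avoids all cells read before $e$. The quantity $\mathbf 1[e\in X]\,p_X(e)$ is determined without reading $e$, so it is independent of $Y_e$. Lemma 9 therefore gives
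$$\mathbb E\Big[\rho\sum_{e\in X}p_X(e)\Big]=\Omega(K). \tag{8}$$

Fix $x\in\mathcal X$ and $e\in x$. Let $i_t$ be the rank of $e$, in reading order, among the cells of $x$ on the line through $e$ in coordinate direction $t$. Put $I(e)=\prod_ti_t$ and $y(e)=\log^+(N/I(e))$.

For a given shape, put $\xi_t=\log(i_ta_t)$. By (4), a tile of this shape through $e$ avoids the earlier cells with probability at most $\min(1,2^{-\max_t\xi_t})$.

We have $\sum_t\xi_t\ge-y(e)$. So if $\max_t\xi_t\le j$ for an integer $j\ge0$, then every $\xi_t$ lies in $[-y(e)-(k-1)j,\ j]$. At most $(y(e)+kj+1)^{k-1}$ shapes have this property. Hence
$$p_x(e)\le\binom L{k-1}^{-1}\sum_{j\ge0}2^{1-j}(y(e)+kj+1)^{k-1}=O\Big(\frac{(1+y(e))^{k-1}}{L^{k-1}}\Big).$$

Let $R=S_1\times\dots\times S_k$ be a box from (R2). Ranks on a line are distinct, so $\sum_{e\in x\cap R}\sqrt{|S_t|/i_t}\le2|R|$ for each $t$. The AM–GM inequality then gives $\sum_{e\in x\cap R}(|R|/I(e))^{1/(2k)}\le2|R|$. Since $|R|\le N$, summing over the boxes gives
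$$\sum_{e\in x}(N/I(e))^{1/(2k)}\le2QN .$$
Because $(\log^+z)^{k-1}=O(z)$, we also have
$$(1+y(e))^{k-1}=O\Big(\log^{k-1}\mu+\mu^{-1}(N/I(e))^{1/(2k)}\Big).$$
Together with (R1), these bounds yield $\rho\sum_{e\in x}p_x(e)=O(Q(\log\mu/L)^{k-1})$. The lower bound follows from (8) and $\log\mu=O(\log(KL))$. ∎

## 5. The upper bound in Theorem 3

Write $\ell=\log n$. First let $G$ be $k$-partite, with first part $U$. The *link* of $S\subseteq U$ is the $(k-1)$-partite hypergraph of tuples that form an edge with some vertex of $S$. A query to a link is one query to $G$. Let $f(S)$ be the number of edges in the link, and put $d_u=f(\{u\})$. Then (1) holds and $\sum_ud_u=m$.

A constant-factor estimate provides a test with constant gap. So Lemma 6 and induction on $k\ge2$ give two facts:

- Each $f(S)$ has a test with constant gap $\Gamma$ that costs $O(\ell^{k-2})$ queries.
- A constant-factor estimate of $m$, with any fixed error probability, costs $O(\ell^{k-1})$ queries.

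By binary search, $O(\ell\log\ell)$ tests give an estimate $\hat d_u$ of $d_u$ satisfying (2) with probability $1-n^{-C}$, for any constant $C$. We first analyse an *ideal* execution, in which each such estimate is drawn from its distribution conditioned on (2).

**Lemma 10.** There is a procedure $A_k$ which, given $M$ with $\max(m,1)\le M\le n^{O(1)}$, returns a value $\tilde m$. In an ideal execution, $\mathbb E\tilde m=m$ and $\mathbb E\tilde m^2=O(M^2)$. The expected cost is $O(\ell)$ queries for $k=1$, and $O(\ell^{k-1}\log\ell)$ queries for $k\ge2$.

*Proof.* For $k=1$, edges are single vertices. Keep each vertex with probability $1/M$, find the kept edges by binary search, and return $M$ times their number.

For $k\ge2$, let $h=\lceil3\ell\rceil$. Perform the following steps independently for each scale $D\in\{1,2,4,\dots\}$ with $D\le M$.

1. Sample each $u\in U$ with probability $D/M$. Place each sampled vertex at an independent uniform leaf of a binary tree of depth $h$. Let $S_z$ be the set of vertices placed in the subtree of $z$.
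2. The root is live. A child $z$ of a live node is live if a test of $f(S_z)$ at threshold $D$, amplified to error $1/(4h)$, accepts.
3. For each $u$ at a live leaf, compute $\hat d_u$. If $\hat d_u=D$, do the following.
   - Run $A_{k-1}$ on the link of $u$, with bound $2\Gamma D$, to obtain $\tilde d_u$.
   - Repeatedly redo step 1 with fresh randomness and with $u$ forced into the sample, each time running the $h$ tests on the path to $u$. Let $J_u$ be the number of attempts until all $h$ tests accept.
   - Add $(M/D)J_u\tilde d_u$ to the output.

*Mean.* Let $\sigma$ be the probability that the leaf of $u$ is live, given that $u$ is sampled. Then $J_u$ is geometric with mean $1/\sigma$. The expected contribution of $u$ at scale $D$ is
$$\frac DM\,\sigma\,\Pr[\hat d_u=D]\cdot\frac MD\cdot\frac1\sigma\cdot d_u=d_u\Pr[\hat d_u=D].$$
Summing over $D$ and $u$ gives $m$.

*Second moment.* If $\hat d_u=D$, then $d_u\ge D$, so $\sigma\ge3/4$. Each added term therefore has conditional second moment $O(M^2)$.

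Imagine the estimates $\hat d_u$ drawn in advance at every scale. Let $R_D$ count the vertices sampled at scale $D$ that have $\hat d_u=D$. Each $R_D$ is a sum of independent indicators, and $\sum_D\mathbb ER_D\le m/M\le1$. Hence $\sum_D\mathbb ER_D^2\le2$. The contribution of scale $D$ has second moment $O(M^2\,\mathbb ER_D^2)$, and the scales are independent. So the variance of the output is $O(M^2)$.

*Cost.* Call $z$ *heavy* if $\sum_{u\in S_z}d_u>D/\Gamma$. A heavy node is of at least one of two kinds.

- It contains a vertex with $d_u>D/(2\Gamma)$. At depth $j$, summed over scales, the expected number of such nodes is at most $\sum_u\sum_{D<2\Gamma d_u}D/M\le4\Gamma$.
- It satisfies $\sum_{u\ne u'\in S_z}d_ud_{u'}\ge D^2/(2\Gamma^2)$, where the sum is over ordered pairs. At depth $j$ this sum has mean at most $4^{-j}D^2$. By Markov's inequality, each scale has at most $2\Gamma^22^{-j}$ such nodes of depth $j$ in expectation.

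A non-heavy child of a live node is live with probability at most $1/4$. Let $\lambda_j$ be the expected number of live nodes of depth $j$ over all scales. Then $\lambda_0=O(\ell)$ and
$$\lambda_j\le\lambda_{j-1}/2+O(1+\ell2^{-j}).$$
So $\lambda_j=O(1+\ell(j+1)2^{-j})$, and step 2 uses $O(\ell\log\ell)$ tests in expectation.

Also $\lambda_h=O(1)$, and the expected number of vertices sharing a leaf is $O(\ell n^22^{-h})=O(1)$. So step 3 handles $O(1)$ vertices in expectation. Each costs $O(\ell\log\ell)$ expected tests and at most one call to $A_{k-1}$. ∎

Now let $G$ be an arbitrary $k$-uniform hypergraph. If $\varepsilon<n^{-k}$, query every $k$-set.

Otherwise, colour the vertices randomly with $k$ colours. The number of colourful edges lies in $[0,m]$ and has mean $(k!/k^k)m$, so it is $\Omega(m)$ with probability $\Omega(1)$. As in Corollary 7, take the largest constant-factor estimate over a constant number of colourings, and then a median of repetitions. This finds $M$ with $m\le M\le O(m)$, with probability $1-\delta/2$, using $O(\ell^{k-1}\log(1/\delta))$ queries. Output $0$ if $M=0$.

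A batch averages $O(\varepsilon^{-2})$ values of $(k^k/k!)\tilde m$, each from a fresh colouring, and is cut off after $O(\varepsilon^{-2}\ell^{k-1}\log\ell)$ queries. By Lemma 10 and the inequalities of Chebyshev and Markov, an ideal batch returns a value in $(1\pm\varepsilon)m$ with probability at least $0.8$.

A batch computes only $n^{O(1)}$ estimates $\hat d_u$, with exponent independent of $C$. For large $C$, the real and ideal batches can therefore be coupled to agree with probability at least $0.95$. The median of $O(\log(1/\delta))$ batches completes the proof of Theorem 3. ∎
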